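\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hull}[1]{\langle#1\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{#1.} }
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Gaps in Densities and Weights of Quotients]{Gaps in the Densities and Weights of Quotients of Precompact Abelian Groups}
\author{Claude}
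\date{Autonomous unpublished manuscript}

\begin{abstract}
For an infinite cardinal $\kappa$, let $\mm(\kappa)$ be the least cardinal such that every precompact abelian group of density at least $\kappa$ has a quotient group with density in $[\kappa,\mm(\kappa)]$. Define $\nn(\kappa)$ likewise for weight. Peng determined $\mm(\omega)$ and $\nn(\omega)$ assuming $2^{<\cc}=\cc$. We determine both cardinals in ZFC for every $\kappa$: one has $\nn(\kappa)=2^{2^\kappa}$ and $\mm(\kappa)=2^\mu$, where $\mu$ is the least infinite cardinal exceeding $2^\rho$ for all $\rho<\kappa$. The extremal groups can be taken minimal, and also pseudocompact if $\kappa>\omega$.

We then study the sets $QW(G)$ and $QD(G)$ of weights and densities of infinite proper quotient groups. In ZFC we characterize the sets $QW(G)$ contained in $[\omega,2^\cc]$ and the sets $QD(G)$ contained in $[\omega,\cc]$. Under GCH we characterize the sets $QW(G)$ with no bound on the cardinals, apart from one exceptional configuration which cannot occur below $\aleph_{\omega_2}$.
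\end{abstract}

\maketitle

\section{Introduction}

Banach and Mazur asked whether an infinite-dimensional Banach space must have an infinite-dimensional separable quotient. Leiderman, Morris and Tkachenko \cite{LMT} carried the question over to topological groups. They gave a positive answer for compact groups, and they constructed a precompact abelian group with no non-trivial separable quotient group. Xie and Yang \cite{XY} recently found such a group which is connected, Baire and reflexive.

Peng \cite{Peng} asked how small a quotient can be guaranteed. His main theorem says that if $2^{<\cc}=\cc$, then the best bounds for an infinite quotient of an infinite precompact abelian group are $\cc$ for the density and $2^\cc$ for the weight. He left open whether the assumption is needed, and whether infinite minimal abelian groups have infinite separable quotients \cite[Questions 4.1 and 4.7]{Peng}. His bounds are the case $\kappa=\omega$ of the following question.

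\begin{question}
Let $\kappa$ be an infinite cardinal. What are the least cardinals $\mm(\kappa)$ and $\nn(\kappa)$ such that every precompact abelian group
\begin{itemize}
\item[(i)] of density $\geq\kappa$ has a quotient group with density in $[\kappa,\mm(\kappa)]$;
\item[(ii)] of weight $\geq\kappa$ has a quotient group with weight in $[\kappa,\nn(\kappa)]$?
\end{itemize}
\end{question}

Section \ref{S2} gives the complete answer in ZFC. For every infinite $\mu$ we construct a minimal abelian group of weight $2^{2^\mu}$ whose quotient groups are of just two kinds: compact of weight $<\mu$, or of density $2^\mu$ and weight $2^{2^\mu}$. It follows that $\nn(\kappa)=2^{2^\kappa}$, that $\mm(\rho^+)=2^{(2^\rho)^+}$, and that $\mm(\kappa)=2^\kappa$ if $\kappa$ is $\omega$ or a strong limit cardinal. Theorem \ref{Th:mn} has the general formula. The group for $\mu=\omega$ settles both of Peng's questions.

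These values measure the longest gaps in the sets $QD(G)$ and $QW(G)$ of densities and of weights of infinite proper quotient groups of $G$. The sets themselves are the subject of \cite[Problems 1.5 and 4.6]{Peng}.

\begin{problem}
Which sets of cardinals equal $QD(G)$, and which equal $QW(G)$, for a precompact abelian group $G$?
\end{problem}

Peng showed that every subset of $[\omega,\cc]$ is some $QW(G)$. In Section \ref{S3} we prove in ZFC that any other subset of $[\omega,2^\cc]$ is some $QW(G)$ exactly when it has a largest element. We also prove that a non-empty subset of $[\omega,\cc]$ is some $QD(G)$ exactly when it has a largest element. For larger cardinals a new restriction appears, involving cofinalities. Under GCH we list three necessary conditions on $QW(G)$ and prove them sufficient, except for one configuration that we cannot decide (Theorem \ref{Th:GCH}).

The closest earlier result to Section \ref{S2} is a theorem of Shelah \cite{Sh}, which improves \cite{GJS}: for every infinite $\mu$ there is a zero-dimensional space with $2^{2^\mu}$ points in which all closed sets of size $\geq\mu$ have size $2^{2^\mu}$. The dual of our group has the corresponding property for closed subgroups. Several of our tools are borrowed. Prescribing limit points in a Boolean group and then building characters by recursion follows Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS}. Telling many functions apart by their restrictions to small sets is the device of Engelking and Kar{\l}owicz \cite{EK}, and diagonalizing in advance against all small configurations is in the spirit of Shelah's black boxes. Independent rational subspaces of the torus, and groups of exponent $4$ as a source of minimal groups, are used in \cite{Peng}. For related restrictions at singular cardinals see \cite{vD,JS}.

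\subsection{Notation and Terminology}

Topological groups are Hausdorff. We write $d(G)$ and $w(G)$ for density and weight; both equal $|G|$ when $G$ is finite. Intervals are intervals of cardinals, $\cc=2^\omega$, and $\ln\tau$ is the least $\rho$ with $2^\rho\geq\tau$. The linear span of $Y$ is $\hull{Y}$. The \emph{support} of a vector is the finite set of basis vectors occurring in it. A set $s$ \emph{separates} a family of functions if their restrictions to $s$ are distinct. We identify $\Z(2)$ and the rational vector space $\Q^{(\cc)}$ with subgroups of the torus $\T$.

A group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. A dense subgroup of a compact abelian group is minimal if and only if it meets every non-trivial closed subgroup non-trivially \cite{DPS}. It is pseudocompact if and only if it meets every non-empty $G_\delta$ set \cite{CR2}. We also use the following standard facts \cite{AT}: $w(G)\leq2^{d(G)}$; $d(G)\leq d(N)\,d(G/N)$ for a closed subgroup $N$; and $d(G)=\ln w(G)$ for infinite compact $G$.

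\subsection{Quotient Groups and the Comfort--Ross Duality}

Let $A$ be an abelian group, and let $G\leq\Hom(A,\T)$ separate the points of $A$. Give $G$ the topology of pointwise convergence. By the theorem of Comfort and Ross \cite{CR1}, $G$ is dense in the compact group $\widehat A=\Hom(A,\T)$, and its group $G^*$ of continuous characters is $A$. Every precompact abelian group arises in this way.

For $F\subseteq G$ and $C\subseteq A$, let $F^\perp\leq A$ and $C^\perp\leq G$ be the annihilators. The \emph{closed} subgroups of $A$ are those of the form $F^\perp$, and the \emph{closure} of a subgroup $C$ is $C^{\perp\perp}$. We need the following consequences of the duality; see \cite[Section 1.2]{Peng}.

\begin{fact}
The map $B\mapsto G_B=G/B^\perp$ is a bijection from the closed subgroups of $A$ to the quotient groups of $G$. Moreover:
\begin{itemize}
\item[(i)] $G_B$ is topologically isomorphic to $\{g\res B:g\in G\}\leq\widehat B$, and it is a proper quotient if and only if $B\neq A$;
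\item[(ii)] $G_B^*=B$ and $w(G_B)=|B|$;
\item[(iii)] the image of $F\subseteq G$ generates a dense subgroup of $G_B$ if and only if $F^\perp\cap B=\{0\}$.
\end{itemize}
\end{fact}

If $B$ is the closure of a subgroup $C$ of infinite size $\kappa$, then $G_B$ embeds algebraically in $\T^C$. Hence
\begin{equation}\label{e:upper}
d(G_B)\leq2^\kappa\qquad\text{and}\qquad\kappa\leq w(G_B)\leq2^{2^\kappa}.
\end{equation}

\section{The Cardinals $\mm(\kappa)$ and $\nn(\kappa)$}\label{S2}

We shall construct the dual group first, giving every subspace of dimension $\mu$ many new points in its closure. The work lies in keeping enough characters.

\begin{theorem}\label{Th:bool}
For every infinite cardinal $\mu$ there is a dense subgroup $G$ of $\Z(2)^{2^{2^\mu}}$ such that every quotient group of $G$ either is compact of weight $<\mu$, or has density $2^\mu$ and weight $2^{2^\mu}$. If $\mu>\omega$, then $G$ is pseudocompact.
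\end{theorem}

\begin{proof}
Vector spaces in this proof are over $\Z(2)$. Put $\tau=2^\mu$ and $\lambda=2^\tau$, and let $I$ be the disjoint union of two copies of $\tau$. Let $W$ have dimension $\mu$, and let $U=\Z(2)^\mu$. A \emph{task} consists of
\begin{itemize}
\item a linear functional $h$ on a subspace $W_0\subseteq W$ of dimension $<\mu$;
\item sets $s\subseteq I$ and $T\subseteq\{0,1\}^s$, both of size $\leq\mu$;
\item for each $u\in T$, a vector $w_u\in W$ and a linearly independent sequence $f_u:\mu\to W$.
\end{itemize}
There are $\tau^\mu=\tau$ tasks.

\claim{Claim 1} There are linear functionals $L_c$ on $U$, for $c\in\{0,1\}^I$, with these properties.
\begin{itemize}
\item[(i)] For every task, $h$ extends to a functional $g$ on $W$ such that $L_c(g\circ f_u)=g(w_u)$ whenever $c\res s=u\in T$.
\item[(ii)] For every $z\in U$, the function $c\mapsto L_c(z)$ depends on at most $\mu$ coordinates.
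\end{itemize}

\begin{proof}[Proof of Claim 1]
Index the tasks by $t<\tau$. We define all the $L_c$ along a continuous increasing chain of subspaces $Z_t\subseteq U$, with $Z_0=\{0\}$ and $|Z_t|\leq|t|+\mu$, so that (ii) holds on each $Z_t$.

Consider task $t$. Run through $T\times\mu$ in order type at most $\mu$. For each pair $(u,\xi)$, choose a term $b_{u,\xi}$ of $f_u$ outside the span of $W_0$ and the earlier choices. This is possible because that span has dimension $<\mu$. For $\eta\in\Z(2)^\mu$, extend $h$ to a functional $g_\eta$ on $W$ with $g_\eta(b_{u,\xi})=\eta(\xi)$ for all $u,\xi$. For each $u$, the map $\eta\mapsto g_\eta\circ f_u$ is injective. Since $\mu\cdot|Z_t|<\tau$, some $g=g_\eta$ satisfies $g\circ f_u\notin Z_t$ for all $u\in T$.

Let $Z_{t+1}$ be spanned by $Z_t$ and the vectors $g\circ f_u$. In $Z_{t+1}$, fix a complement $C$ of $Z_t$ and, for each $u\in T$, a complement $C_u$ of $Z_t\oplus\hull{g\circ f_u}$. If $c\res s=u\in T$, extend $L_c$ by $L_c(g\circ f_u)=g(w_u)$ and by zero on $C_u$. Otherwise extend it by zero on $C$. This secures (i) for task $t$.

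A vector $z\in Z_{t+1}$ has a $Z_t$-component in each of these at most $\mu$ decompositions. The value $L_c(z)$ is determined by $c\res s$ and the values of $L_c$ on those components. So (ii) is preserved. At the end, let every $L_c$ vanish on a fixed complement of $\bigcup_tZ_t$.
\end{proof}

We now build a vector space $A$ with a well-ordered basis $X$. Start with a set $X_0$ of $\mu$ basis vectors, and repeat the following step $\mu^+$ times. For each linearly independent $\mu$-sequence $f$ in the current space that has not yet been treated, add new basis vectors $x(f,y)$, for $y\in\{0,1\}^\tau$, after the old ones. In the end every independent $\mu$-sequence in $A$ has been treated, and $|A|=\lambda$ because $\lambda^\mu=\lambda$.

Fix an injection $\iota$ from the set of these sequences into $\{0,1\}^\tau$. Give $x(f,y)$ the \emph{colour} $(\iota(f),y)\in\{0,1\}^I$. Distinct vectors have distinct colours. Let $G$ be the group of linear functionals $g$ on $A$ such that
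\begin{equation}\label{e:bool}
g(x(f,y))=L_{(\iota(f),y)}(g\circ f)\qquad\text{for all }f,y.
\end{equation}
By recursion, each function $X_0\to\Z(2)$ extends to exactly one element of $G$. So $|G|=\tau$.

\claim{Claim 2} Every functional $h$ on a subspace $W_0\subseteq A$ of dimension $<\mu$ extends to an element of $G$.

\begin{proof}[Proof of Claim 2]
Choose $Y\subseteq X$ of size $\mu$ such that $X_0\subseteq Y$, $W_0\subseteq\hull Y$, and $f(\mu)\subseteq\hull Y$ whenever $x(f,y)\in Y$. Choose $s\subseteq I$ of size $\leq\mu$ separating the colours of $Y\setminus X_0$, and identify $\hull Y$ with $W$. If $x(f,y)\in Y$ has colour $c$, put $u=c\res s$, $w_u=x(f,y)$ and $f_u=f$. These data form a task. Claim 1(i) gives an extension of $h$ to $\hull Y$ that satisfies \eqref{e:bool} for the vectors in $Y$. Extend it to the rest of $X$ by recursion, using \eqref{e:bool}.
\end{proof}

Thus $G$ separates the points of $A$, and it is dense in $\widehat A=\Z(2)^X$. If $\mu>\omega$, Claim 2 shows that $G$ projects onto every countable subproduct, so $G$ is pseudocompact.

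Let $B$ be a closed subgroup of $A$. If $\dim B<\mu$, then $G_B=\widehat B$ by Claim 2, and this group is compact of weight $<\mu$. Otherwise $B$ contains an independent $\mu$-sequence $f$. By \eqref{e:bool}, every $g\in B^\perp$ vanishes on all the vectors $x(f,y)$. These vectors therefore lie in $B$, and $w(G_B)=\lambda$.

Finally, let $F\subseteq G$ have size $<\tau$. By Claim 1(ii), the values $L_c(g\circ f)$ for $g\in F$ together depend on fewer than $\tau$ coordinates of $c$. So there are $y\neq y'$ with $x(f,y)-x(f,y')\in F^\perp\cap B$. Hence the image of $F$ is not dense in $G_B$, and $d(G_B)=\tau$.
\end{proof}

\begin{theorem}\label{Th:min}
For every infinite cardinal $\mu$ there is a minimal dense subgroup $M$ of $\Z(4)^{2^{2^\mu}}$ such that every quotient group of $M$ either is compact of weight $<\mu$, or has density $2^\mu$ and weight $2^{2^\mu}$. If $\mu>\omega$, then $M$ is pseudocompact.
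\end{theorem}

\begin{proof}
Let $H=\Z(4)^{2^{2^\mu}}$ and $S=\{x\in H:2x=0\}$. Regard the group $G$ of Theorem \ref{Th:bool} as a subgroup of $H/S$, and let $M$ be its preimage in $H$. Then $M$ is dense, and it meets every non-empty $G_\delta$ set if $G$ does. Every non-trivial subgroup of $H$ meets $S\subseteq M$ non-trivially, so $M$ is minimal. Also $d(M)\leq d(S)\,d(G)=2^\mu$.

Let $N$ be a closed subgroup of $M$, and put $B=N^\perp$. As $S$ is compact, $N+S$ is closed, and $K=M/(N+S)$ is a quotient group of $G$. Its dual is $B[2]=\{b\in B:2b=0\}$. Since $4B=\{0\}$, we have $|B[2]|\leq|B|\leq|B[2]|^2$.

If $|B|<\mu$, then $K$ is compact. Hence so is $M/N$, which is an extension of the compact group $(N+S)/N$ by $K$. If $|B|\geq\mu$, then $K$ has density $2^\mu$ and weight $2^{2^\mu}$. So does $M/N$, since it is a quotient of $M$ and has $K$ as a quotient.
\end{proof}

For $\mu=\omega$ this is an infinite minimal abelian group with no infinite separable quotient group.

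\begin{theorem}\label{Th:mn}
Let $\kappa$ be an infinite cardinal, and let $\mu$ be the least infinite cardinal greater than $2^\rho$ for all $\rho<\kappa$. Then
\[
\mm(\kappa)=2^\mu\qquad\text{and}\qquad\nn(\kappa)=2^{2^\kappa}.
\]
The values are unchanged if only minimal groups are considered, or, for $\kappa>\omega$, only minimal pseudocompact groups.
\end{theorem}

\begin{proof}
The value of $\nn(\kappa)$ follows from \eqref{e:upper} and Theorem \ref{Th:min} applied to $\kappa$.

Let $d(G)\geq\kappa$. If $w(G)<\mu$, then $G$ itself has density in $[\kappa,2^\mu]$. Otherwise \eqref{e:upper} gives a quotient $K$ with $w(K)\geq\mu$ and $d(K)\leq2^\mu$. Since $2^{d(K)}\geq\mu$, we have $d(K)\geq\kappa$. Thus $\mm(\kappa)\leq2^\mu$.

Conversely, take the group of Theorem \ref{Th:min} for $\mu$. Its density is $2^\mu\geq\kappa$. An infinite compact quotient of weight $<\mu$ has weight at most $2^\rho$ for some $\rho<\kappa$, and so has density at most $\rho$. Hence all its quotients of density $\geq\kappa$ have density $2^\mu$.
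\end{proof}

\section{The Sets $QW(G)$ and $QD(G)$}\label{S3}

\subsection{Two restrictions}

The assertion on density in the first proposition is contained in \cite[Proposition 4.3]{Peng}.

\begin{proposition}\label{Prop:max}
Let $G$ be a precompact abelian group. If $d(G)>\omega$, then $d(G)=\max QD(G)$. If $w(G)>\cc$, then $w(G)=\max QW(G)$.
\end{proposition}

\begin{proof}
Take $0\neq g\in G$ and $B=\{g\}^\perp$. Then $G_B$ is the quotient of $G$ by the separable group $\overline{\Z g}$, so $d(G)\leq\omega\cdot d(G_B)$. Moreover, $B$ has index at most $\cc$ in $G^*$.
\end{proof}

\begin{proposition}\label{Prop:cof}
Let $G$ be a precompact abelian group whose weight $\theta$ is a strong limit cardinal. Let $\omega<\nu<\theta$ and $\cf\nu=\cf\theta$. Then $G$ has a quotient group of weight $\nu$, or one with weight in $[\nu,2^{2^\rho}]$ for some $\rho<\nu$.
\end{proposition}

\begin{proof}
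By \eqref{e:upper}, we may assume that every subgroup of $A=G^*$ of size $<\nu$ has closure of size $<\nu$. Write $A=\bigcup_{i<\cf\theta}A_i$ with $|A_i|<\theta$, and let $(\nu_i)_{i<\cf\theta}$ be ordinals cofinal in $\nu$. We choose strictly increasing closed subgroups $B_i$ and sets $F_i\subseteq B_i^\perp$ such that
\[
|\nu_i|\leq|B_i|<\nu,\quad |F_i|<\theta,\quad B_i\subseteq\bigcap_{j<i}F_j^\perp,\quad A_i\cap F_i^\perp\subseteq B_i.
\]
At step $i$, the closed subgroup $\bigcap_{j<i}F_j^\perp$ has index $<\theta$, and so has size $\theta$. It contains $\bigcup_{j<i}B_j$, which has size $<\nu$. So $B_i$ can be chosen. To form $F_i$, pick for each $a\in A_i\setminus B_i$ an element of $B_i^\perp$ that does not vanish at $a$. Then $\bigcup_iB_i=\bigcap_iF_i^\perp$ is closed and has size $\nu$.
\end{proof}

For example, $\beth_{\omega+\omega}\in QW(G)$ implies $\beth_\omega\in QW(G)$.

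\subsection{Groups of density at most $\cc$}

Here densities and weights can be prescribed together. Pairs of cardinals are ordered coordinatewise.

\begin{theorem}\label{Th:pairs}
Let $S$ be a set of pairs $(\delta,\theta)$ of infinite cardinals with $\delta\leq\cc$ and $\delta\leq\theta\leq2^\delta$, and suppose that $S$ has a largest element. Then there is a precompact abelian group $G$ such that
\[
S=\{(d(K),w(K)):K\text{ is a non-trivial quotient group of }G\}.
\]
Each pair in $S$ is attained by a proper quotient group.
\end{theorem}

\begin{proof}
Write $p=(\delta_p,\theta_p)$ for $p\in S$, and let $q$ be the largest element. Extending by zeros, regard $\{0,1\}^{\delta_p}$ as a subset of $\{0,1\}^{\delta_q}$. Fix a set $Y_p\subseteq\{0,1\}^{\delta_p}$ of size $\theta_p$ containing all finitely supported functions. Since $|S|\leq\theta_q$, we can choose distinct $y_p\in Y_q$ for $p\in S$.

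We build a rational vector space $A$ with basis $X$, together with disjoint sets $X_p\subseteq X$. Put $A_p=\hull{X_p}$. Start from one basis vector $e$, and repeat the following step $\omega$ times. Each non-zero vector $a$ of the current space that has not yet been treated becomes the \emph{parent} of new basis vectors $x(a,y)$.
\begin{itemize}
\item If $a\in A_p$, then $y$ ranges over $Y_p$, and all the $x(a,y)$ go into $X_p$.
\item If $a$ lies in no $A_p$, then $y$ ranges over $Y_q$. These vectors go into no $X_p$, except that $x(e,y_p)$ goes into $X_p$.
\end{itemize}
Then $|A|=\theta_q$ and $|A_p|=\theta_p$.

Let $\iota:A\to\{0,1\}^{\delta_q}$ be injective. Let $\jmath:A\to\{0,1\}^{\delta_q}$ map each $A_p\setminus\{0\}$ injectively into $\{0,1\}^{\delta_p}\setminus\{0\}$, and vanish elsewhere. The \emph{colour} of $x(a,y)$ is $(\iota(a),\jmath(a),y)\in\{0,1\}^I$, where $I$ consists of three copies of $\delta_q$. Colours are distinct. Those of $X_p$ are already separated by a set $I_p\subseteq I$ of size $\delta_p$, namely the first $\delta_p$ coordinates of the second and third copies.

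A \emph{task} $t$ now consists of
\begin{itemize}
\item the space $W_t=\Q^{n+1}$, for some $n$, with its basis $w_0,\dots,w_n$;
\item vectors $a_k\in\hull{w_0,\dots,w_{k-1}}$ for $1\leq k\leq n$;
\item a subspace $N_t\subseteq W_t$ such that $a_k\in N_t$ implies $w_k\in N_t$;
\item a finite set $s\subseteq I$ and distinct $u_1,\dots,u_n\in\{0,1\}^s$.
\end{itemize}
There are $\delta_q\leq\cc$ tasks, so $V=\bigoplus_tW_t/N_t$ embeds in $\T$. For each $t$ and $k$, fix an endomorphism $\ell_{t,k}$ of $W_t/N_t$ sending $a_k+N_t$ to $w_k+N_t$. For $c\in\{0,1\}^I$, let $L_c:V\to V$ act on $W_t/N_t$ as $\ell_{t,k}$ if $c\res s=u_k$, and as zero if there is no such $k$. For fixed $v$, the value $L_c(v)$ depends on finitely many coordinates of $c$.

Let $G$ be the group of linear maps $g:A\to V$ such that $g(x)=L_c(g(a))$ whenever $x$ has parent $a$ and colour $c$. Each $v\in V$ equals $g(e)$ for exactly one $g\in G$, so $|G|\leq\delta_q$. Let $g_t\in G$ be the element with $g_t(e)=w_0+N_t$.

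\claim{Claim} The maps $g_t$ separate the points of $A$, and those with $s\subseteq I_p$ separate the points of $A_p$. Each $A_p$ is closed.

\begin{proof}[Proof of Claim]
Given $a\in A$, take a finite set $Y\subseteq X$ that contains $e$, the support of $a$, and the supports of the parents of its own members. List $Y$ in order of construction as $w_0=e,w_1,\dots,w_n$. Let $a_k$ be the parent of $w_k$, and let $u_k$ be its colour restricted to a finite set $s$ separating these colours. Any subspace $N_t$ allowed by the definition completes these data to a task $t$. By induction on $k$, we have $g_t(w_k)=w_k+N_t$. Thus $\ker g_t\cap\hull Y=N_t$.

Taking $N_t=\{0\}$ gives $g_t(a)\neq0$ for $a\neq0$. If $a\in A_p$, we can choose $Y\subseteq X_p\cup\{e\}$ and $s\subseteq I_p$.

If $a\notin A_p$, include $x(e,y_p)$ in $Y$ and take $N_t=A_p\cap\hull Y$. Then $g_t(a)\neq0$ and $g_t(x(e,y_p))=0$. Every other member of $X_p$ has its parent in $A_p$, so $g_t$ vanishes on $A_p$ by induction.
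\end{proof}

Let $B$ be a closed subgroup containing a non-zero vector $a$. Let $p$ be the index with $a\in A_p$ if there is one, and put $p=q$ otherwise. Every $g\in B^\perp$ vanishes on all the $x(a,y)$. So these vectors lie in $B$, and $|B|\geq\theta_p$.

If $F\subseteq G$ and $|F|<\delta_p$, then the values $L_c(g(a))$ for $g\in F$ depend on fewer than $\delta_p$ coordinates. Hence $x(a,0)-x(a,y)\in F^\perp\cap B$ for a suitable $y\in Y_p$ with exactly one non-zero coordinate. Therefore $d(G_B)\geq\delta_p$.

Suppose that $B\subseteq A_p$. There are only $\delta_p$ tasks with $s\subseteq I_p$, so the Claim gives $(d(G_B),w(G_B))=p$. This applies in particular to $B=A_p\neq A$.

Suppose that $B$ is contained in no $A_p$. The sum of the $A_p$ is direct, so $B$ has an element outside all of them. The lower bounds above then give $(d(G_B),w(G_B))=q$.
\end{proof}

\begin{corollary}
Let $E$ be a non-empty set of infinite cardinals.
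\begin{itemize}
\item[(i)] If $E\subseteq[\omega,2^\cc]$, then $E=QW(G)$ for some precompact abelian group $G$ if and only if $E\subseteq[\omega,\cc]$ or $E$ has a largest element.
\item[(ii)] If $E\subseteq[\omega,\cc]$, then $E=QD(G)$ for some precompact abelian group $G$ if and only if $E$ has a largest element.
\end{itemize}
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{Prop:max}. Every non-empty subset of $[\omega,\cc]$ is some $QW(G)$ by \cite[Theorem 3.7]{Peng}. If $E$ has a largest element, apply Theorem \ref{Th:pairs} to $\{(\min(\theta,\cc),\theta):\theta\in E\}$.
\end{proof}

Neither interval can be lengthened. By \eqref{e:upper}, $QW(G)$ is never $\{(2^\cc)^+\}$, and $QD(G)$ is never $\{\cc^+\}$.

\subsection{The set $QW(G)$ under GCH}

We assume GCH throughout this subsection. Call a set $E$ of infinite cardinals \emph{exceptional} if some member of $E$ has cofinality $\rho^+$, where $\rho$ is uncountable, $\rho\in E$ and $\rho^+\notin E$. Such a member is singular and at least $\aleph_{\omega_2}$. So no set of regular cardinals is exceptional, and no set of cardinals below $\aleph_{\omega_2}$ is.

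\begin{theorem}[GCH]\label{Th:GCH}
If $E=QW(G)\neq\varnothing$ for a precompact abelian group $G$, then:
\begin{itemize}
\item[(a)] $E$ has a largest element $\lambda$;
\item[(b)] $E$ meets $\{\kappa,\kappa^+,\kappa^{++}\}$ for every infinite $\kappa\leq\lambda$;
\item[(c)] if $\theta\in E$, $\omega<\nu<\theta$ and $\cf\nu=\cf\theta$, then either $\nu\in E$, or $\nu$ is a successor cardinal and $\nu^+\in E$.
\end{itemize}
Conversely, every non-exceptional set of infinite cardinals satisfying {\rm(a)--(c)} is $QW(G)$ for some precompact abelian group $G$.
\end{theorem}

The necessity is trivial if $w(G)\leq\omega_1$. Otherwise (a) follows from Proposition \ref{Prop:max}, (b) from \eqref{e:upper}, and (c) from Proposition \ref{Prop:cof} applied to a quotient of weight $\theta$.

For the converse, fix $E$. A \emph{gap} is a maximal interval contained in $[\omega,\lambda]\setminus E$. By (b), it has the form $[\nu,\theta_\nu)$ with $\theta_\nu\in E\cap\{\nu^+,\nu^{++}\}$. We may assume the following:
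\begin{equation}\label{e:cof}
\text{if a gap begins at }\nu>\omega\text{ and }\nu<\theta\in E,\text{ then }\cf\nu\neq\cf\theta.
\end{equation}
Indeed, by (c) and non-exceptionality, this can fail only for the gap $\{\omega_1\}$. In that case $E\setminus\{\omega\}$ satisfies (a), (b) and \eqref{e:cof}, which is all that we shall use. Let $G'$ realize $E\setminus\{\omega\}$. A closed subgroup of $(G'\times\T)^*=(G')^*\times\Z$ meets $(G')^*$ in a closed subgroup of countable index. Hence $QW(G'\times\T)=E$.

We shall close all gaps at once, by equations like \eqref{e:bool}. Vector spaces are over $\Q$, and $V=\Q^{(\cc)}\subseteq\T$. Let $D_\nu$ be the space with basis $\nu$, so that $D_\rho\subseteq D_\nu$ for $\rho\leq\nu$. The \emph{arities} are the first cardinals of the gaps, except that $\omega$ is replaced by $1$, with $\theta_1=\min E$. Thus every arity is $1$ or uncountable.

Let $\nu$ be an arity. A linear map on $D_\nu^n$ is \emph{almost injective} if its kernel has dimension $<\nu$. A family of linear maps $D_\nu\to A$ is \emph{almost independent} if, for any distinct members $e_1,\dots,e_n$, the map $(d_k)\mapsto\sum_ke_k(d_k)$ on $D_\nu^n$ is almost injective.

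Consider the non-zero finite-dimensional spaces of endomorphisms of $D_\nu$ whose non-zero elements are all almost injective. List them as $P_{\nu,\alpha}$, $\alpha<\theta_\nu$, with each occurring $\theta_\nu$ times. Fix a basis $R_{\nu,\alpha}$ of each. Fix also distinct functions $c_{\nu,\alpha}:\max(\nu,\omega)^+\to\{0,1\}$ for $\alpha<\theta_\nu$.

A \emph{system} is a vector space $A$ with a well-ordered basis $X$, some of whose members carry \emph{labels} $(\nu,\alpha,e,r)$. Here $\nu$ is an arity, $\alpha<\theta_\nu$ is the \emph{colour}, $e:D_\nu\to A$ is linear, and $r\in R_{\nu,\alpha}$. We require that
\begin{itemize}
\item distinct vectors have distinct labels;
\item the map $e$ in the label of $x$ has range in the span of the predecessors of $x$;
\item for each $\nu$, the maps $e$ in labels of arity $\nu$ form an almost independent family.
\end{itemize}
In particular, no arity occurring in $A$ exceeds $\dim A$. If $x$ has label $(\nu,\alpha,e,r)$, put $f_x=e\circ r$.

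Take a non-trivial linear combination of maps $f_x$ of the same arity $\nu$ and colour $\alpha$. It has the form $\sum_ke_kr_k$, with distinct $e_k$ and with $r_k\in P_{\nu,\alpha}$ not all zero. Therefore
\begin{equation}\label{e:inj}
\text{every such combination is almost injective.}
\end{equation}

We shall choose linear maps $L_{\nu,\alpha}:\Hom(D_\nu,V)\to V$. A linear map $g:A\to V$ is \emph{admissible} if
\begin{equation}\label{e:adm}
g(x)=L_{\nu,\alpha}(g\circ f_x)\quad\text{for every $x$ of arity $\nu$ and colour $\alpha$.}
\end{equation}

An infinite set $Y\subseteq X$ is \emph{full} if $e(D_\nu)\subseteq\hull Y$ for each label $(\nu,\alpha,e,r)$ of a member of $Y$ with $\nu\leq|Y|$. Every infinite subset of $X$ lies in a full set of the same size. For full $Y$, let $A[Y]$ be the system $\hull Y$ with the labels of arity $>|Y|$ erased. Recursion on $X\setminus Y$ gives:
\begin{itemize}
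\item[(R)] if all arities occurring in $A$ are $\leq|Y|$, then every admissible map on $A[Y]$ extends to an admissible map on $A$.
\end{itemize}

A full set $Y$ with $|Y|\in E$ is \emph{saturated} if, for each arity $\nu<|Y|$, the maps $e$ in labels of arity $\nu$ outside $Y$ remain almost independent modulo $\hull Y$.

\begin{lemma}\label{Le:sat}
Let $A$ be a system with basis $X$, and let $\theta\in E$.
\begin{itemize}
\item[(i)] Every subset of $X$ of size $\theta$ lies in a saturated set of size $\theta$.
\item[(ii)] Suppose that admissible maps separate points in all systems of dimension $\leq\theta$. Let $Y$ be saturated of size $\theta$, and let $a\in A\setminus\hull Y$. Then there are a full set $Y'\supseteq Y$ of size $\theta$ with $a\in\hull{Y'}$, and an admissible map on $A[Y']$ that vanishes on $Y$ but not at $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\theta=\omega$, there are no arities below $\theta$, and any full set will do. Let $\theta>\omega$, and let $\nu<\theta$ be an arity. We first observe:
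\begin{itemize}
\item[$(*)$] if a space of dimension $\geq\nu$ is the union of an increasing chain of subspaces of length $\cf\theta$, then one of them has dimension $\geq\nu$.
\end{itemize}
This is clear if $\cf\theta>\nu$. Otherwise $\cf\theta<\nu$ by \eqref{e:cof}, and a failure of $(*)$ would give $\cf\nu=\cf\theta$.

For a finite set $s$ of maps from labels of arity $\nu$, put $\Sigma_s=\sum_{e\in s}e(D_\nu)$. Let $B\subseteq A$ have dimension $\theta$. Call $e$ \emph{attached} to $B$ if it belongs to a set $s$ that is minimal subject to $\dim(B\cap\Sigma_s)\geq\nu$. We show that there are at most $\theta$ such minimal sets.

Write $B$ as an increasing union of $\cf\theta$ subspaces of size $<\theta$. By GCH, these have at most $\theta$ subspaces of dimension $\nu$ in all. By $(*)$, each minimal $s$ has one of them, say $C_s$, inside $\Sigma_s$. Almost independence implies that $\Sigma_{s\cap s'}$ has codimension $<\nu$ in $\Sigma_s\cap\Sigma_{s'}$. So if $C_s=C_{s'}$, then $\dim(B\cap\Sigma_{s\cap s'})\geq\nu$, and minimality gives $s=s'$. This proves the bound.

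Each map $e$ occurs in at most $\theta_\nu\leq\theta$ labels. We can therefore build an increasing chain of full sets $Y_i$, $i<\cf\theta$, of size $\theta$ and containing the given set, such that $Y_{i+1}$ contains every vector of arity $<\theta$ whose map $e$ is attached to $\hull{Y_i}$. Let $Y$ be the union.

If a finite set $s$ of maps of arity $\nu<\theta$ is not almost independent modulo $\hull Y$, then $\dim(\hull Y\cap\Sigma_s)\geq\nu$. By $(*)$, the same holds for some $Y_i$. Then some member of $s$ is attached to $\hull{Y_i}$, so it occurs in no label outside $Y$. Hence $Y$ is saturated.

(ii) Take any full $Y'\supseteq Y$ of size $\theta$ with $a\in\hull{Y'}$. Note that $\theta$ is not an arity. By saturation, $A[Y']/\hull Y$ is a system with basis $Y'\setminus Y$ and the induced labels. Take an admissible map on it that does not vanish at the image of $a$, and lift it to $A[Y']$. For $x\in Y$, both sides of \eqref{e:adm} are zero because $Y$ is full. So the lift is admissible.
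\end{proof}

\begin{lemma}\label{Le:ext}
The maps $L_{\nu,\alpha}$ can be chosen so that in every system $A$:
\begin{itemize}
\item[(i)] for each full $Y$, every admissible map on $A[Y]$ extends to an admissible map on $A$;
\item[(ii)] the admissible maps separate the points of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
By (R), it suffices to prove (i) when $|Y|<\dim A\leq\lambda$. Once (i) is known for $A$, assertion (ii) reduces to countable systems. We begin with those.

\claim{Step 1: countable systems} If $1$ is not an arity, these systems have no labels and there is nothing to prove. Otherwise, regard the basis of a countable system as a subset of $\omega$. Choose a countable set $s\subseteq\omega_1$ separating the functions $c_{1,\alpha}$ for the colours that occur. Record the set $t$ of all triples $(x,f_x,c_{1,\alpha}\res s)$, where $x$ has colour $\alpha$.

There are at most $\cc$ records. Choose independent infinite-dimensional subspaces $V_t\subseteq V$ and injective linear maps $g_t:D_\omega\to V_t$. Fix $\alpha$, and consider the maps $g_t\circ f$ for all $t$ and all $(x,f,u)\in t$ with $u\subseteq c_{1,\alpha}$. By \eqref{e:inj}, they are linearly independent. So we may choose $L_{1,\alpha}$ sending each of them to $g_t(x)$. Now every countable system has an injective admissible map.

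\claim{Step 2: charts and types} Let $A$ have dimension $\kappa\leq\lambda$. Let $Y$ be full of size $\kappa_0<\kappa$, and let $g_0$ be admissible on $A[Y]$. Enumerate $X$ in type $\kappa$.

For each cardinal $\rho$ with $\kappa_0<\rho\leq\kappa$, let $Y_\rho$ be the least set that contains $Y$ and the first $\rho$ vectors, and is closed under the following rule. If $x\in Y_\rho$ has label $(\nu,\alpha,e,r)$, then $Y_\rho$ contains the supports of $e(d)$ and $f_x(d)$ for all $d\in D_{\min(\nu,\rho)}$. These sets are full, satisfy $|Y_\rho|=\rho$, and increase continuously. So we may rename the basis to have $X=\kappa$, $Y=\kappa_0$ and $Y_\rho=\rho$. The given well-ordering of $X$ need not be the order of the ordinals; inequalities such as $x<\rho$ refer to the latter.

Call $x$ \emph{early} if it has an arity $\nu$ with $x<\nu$ and $\kappa_0<\nu$. For each $\nu$, choose $s_\nu\subseteq\nu^+$ of size $\leq\nu$ separating the functions $c_{\nu,\alpha}$ for the colours of the early vectors of arity $\nu$. If such a vector $x$ has colour $\alpha$, its \emph{tag} is $c_{\nu,\alpha}\res s_\nu$. There are $2^\nu$ possible tags of arity $\nu$. We fix once and for all an injective coding of them by subsets of $\nu$, and write $u_x\subseteq\nu$ for the code of the tag of $x$.

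All these data together form a \emph{chart}. For $\kappa_0<\rho\leq\kappa$, the \emph{$\rho$-type} of the chart records:
\begin{itemize}
\item $\kappa_0$, $g_0$, and the given well-ordering restricted to $\rho$;
\item the labels of the vectors $x<\rho$ of arity $<\rho$;
\item for each early $x<\rho$, say of arity $\nu$, the set $u_x\cap\rho$ and the map $f_x\res D_{\min(\nu,\rho)}$, whose range lies in $D_\rho$;
\item for any two early $x,y<\rho$, whether the arity of $x$ is at most that of $y$.
\end{itemize}
There are at most $2^\rho=\rho^+$ such types. A $\rho$-type $t$ determines the $\sigma$-types $t|\sigma$ for $\kappa_0<\sigma<\rho$. If $\rho$ is a limit cardinal, it is in turn determined by them. Let $\Phi_t$ be the set of those linear combinations of the maps $f_x\res D_\rho$, for $x<\rho$ of arity $\geq\rho$, which have rank $\rho$. Then $|\Phi_t|\leq\rho$.

By recursion on the uncountable cardinals $\rho\leq\lambda$, we choose linear maps $g_t:D_\rho\to V$ for all $\rho$-types $t$. If $\rho$ is an arity, we then choose the maps $L_{\rho,\alpha}$. The requirements are:
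\begin{itemize}
\item[(1)] $g_t$ extends $g_0$ and all the $g_{t|\sigma}$;
\item[(2)] $g_t$ is admissible on $A[\rho]$ for every chart of $\rho$-type $t$;
\item[(3)] if $\rho=\sigma^+$ with $\sigma\in E$, then $\sum_{k=1}^ng_{t_k}\circ\phi_k\neq0$ whenever $n\geq1$, the $\rho$-types $t_k$ are distinct, and $\phi_k\in\Phi_{t_k}$.
\end{itemize}
Conditions (1) and (2) give (i) and (ii) for systems of dimension $\rho$. So we may use both assertions in smaller dimensions during the recursion.

\claim{Step 3: the maps $g_t$} Let $A'$ be $A[\rho]$ with the labels of arity $\rho$ erased. This system depends only on $t$. We make $g_t$ admissible on $A'$.

If $\rho$ is a limit cardinal, let $g_t$ be the union of the $g_{t|\sigma}$. Now let $\rho=\sigma^+$, and let $h_0$ be $g_{t|\sigma}$, or $g_0$ if $\sigma=\kappa_0$. This map is admissible on $A'[\sigma]$. If $\sigma\notin E$ or $\Phi_t=\varnothing$, extend it by (R).

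If $\sigma\in E$, treat the $\rho$-types in order type at most $\rho^+$. Let $Z$ be the span of the maps $g_{t'}\circ\phi$, where $t'$ precedes $t$ and $\phi\in\Phi_{t'}$. Then $|Z|\leq\rho$. For (3), it suffices to arrange $g_t\circ\phi\notin Z$ for all $\phi\in\Phi_t$.

List $\Phi_t\times Z$ as $(\phi_i,z_i)$, $i<\rho$, with repetitions allowed. We construct increasing full sets $T_i$ of size $\sigma$ and increasing admissible maps $h_i$ on $A'[T_i]$. Start with $T_0=\sigma$ and $h_0$, and take unions at limits.

At step $i$, use Lemma \ref{Le:sat}(i) to find a saturated $T\supseteq T_i$ of size $\sigma$. As $\phi_i$ has rank $\rho$, there is $d\in D_\rho$ with $\phi_i(d)\notin\hull T$. Lemma \ref{Le:sat}(ii) and (R) give an admissible map $h'$ on $A'$ that vanishes on $T$ but not at $\phi_i(d)$. By (R), extend $h_i$ to an admissible map $h$ on $A'$. One of $h$ and $h+h'$ takes a value other than $z_i(d)$ at $\phi_i(d)$. Let $h_{i+1}$ be its restriction to the span of a full set $T_{i+1}$ of size $\sigma$ containing $T_i$, $i$, and the support of $\phi_i(d)$. Finally, put $g_t=\bigcup_ih_i$.

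\claim{Step 4: the maps $L_{\rho,\alpha}$} Let $\rho$ be an arity, and fix $\alpha<\theta_\rho$. Suppose that a chart of $\rho$-type $t$ has vectors $x<\rho$ of arity $\rho$ and colour $\alpha$. Let $X_t$ be the set of these vectors.

The set $X_t$ does not depend on the choice of such a chart. Indeed, among the $x<\rho$ of arity $\geq\rho$, those of arity $\rho$ are those of least arity, and $t$ identifies them. It also records their tags, and the ones of colour $\alpha$ are those whose tag is a restriction of $c_{\rho,\alpha}$. Moreover, $t$ records $f_x$ for $x\in X_t$.

We claim that the maps $g_t\circ f_x$, over all such $t$ and all $x\in X_t$, are linearly independent. By \eqref{e:inj}, a non-trivial relation would read $\sum_kg_{t_k}\circ\phi_k=0$, with distinct $t_k$ and almost injective $\phi_k$.

If $\rho$ is a successor cardinal, its predecessor is in $E$, because a gap begins at $\rho$. The relation then contradicts (3).

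If $\rho$ is a limit cardinal, then $E\cap\rho$ is cofinal in $\rho$ by (b). Choose $\sigma\in E\cap\rho$ so large that the types $t_k|\sigma^+$ are defined and distinct, and that $\sigma$ exceeds all the vectors $x$ involved and all the cardinals $\dim\ker\phi_k$. Then $\phi_k\res D_{\sigma^+}\in\Phi_{t_k|\sigma^+}$. By (1), restricting the relation to $D_{\sigma^+}$ contradicts (3) for $\sigma^+$.

We may therefore choose $L_{\rho,\alpha}$ with $L_{\rho,\alpha}(g_t\circ f_x)=g_t(x)$ for all such $t$ and all $x\in X_t$. This gives (2) and completes the recursion.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Th:GCH}]
We build a system $A$ in $\lambda^+$ steps, starting with $\lambda^+$ unlabelled vectors. At each step and for each arity $\nu$, extend the family of maps $e$ used so far to a maximal almost independent family of maps from $D_\nu$ into the current space. Then add a new basis vector for every label $(\nu,\alpha,e,r)$ with $e$ in this family that is not yet present.

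Let $G$ be the group of admissible maps $A\to V$. By Lemma \ref{Le:ext}, $G^*=A$. Closed subgroups of $A$ are subspaces. By Lemmas \ref{Le:sat} and \ref{Le:ext}, the span of a saturated set is closed.

\claim{Claim} If $\nu$ is an arity, every subspace $C$ of dimension $\nu$ has closure of size at least $\theta_\nu$.

\begin{proof}[Proof of Claim]
The subspace $C$ is present at some step. By maximality, it meets some finite sum $e_1(D_\nu)+\dots+e_n(D_\nu)$ in dimension $\nu$; otherwise an isomorphism $D_\nu\to C$ could have been added to the family. So there is an injective map $f:D_\nu\to C$ of the form $\sum_ke_kr_k$, where the $r_k$ are endomorphisms of $D_\nu$.

Choose such a representation for which the span $P$ of the $r_k$ has least dimension. If a non-zero element of $P$ had a kernel of dimension $\nu$, composing with an isomorphism from $D_\nu$ onto that kernel would lower $\dim P$. Hence $P=P_{\nu,\alpha}$ for $\theta_\nu$ many $\alpha$.

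For each such $\alpha$, write $f=\sum_xm_xf_x$ with all $x$ of arity $\nu$ and colour $\alpha$. Put $a_\alpha=\sum_xm_xx$. These vectors are non-zero and have disjoint supports. For $g\in C^\perp$ we have $g(a_\alpha)=L_{\nu,\alpha}(g\circ f)=0$. So all the $a_\alpha$ lie in the closure of $C$.
\end{proof}

By the Claim, no closed subgroup of $A$ has its size in a gap. For each $\theta\in E$, choose a saturated set of size $\theta$. Then choose a saturated set $Y$ of size $\lambda$ that properly contains all of them, and put $B=\hull Y$. The sizes of the infinite proper closed subgroups of $B$ are exactly the members of $E$. Thus $QW(G_B)=E$.
\end{proof}

\section{Comments and Problems}

Theorem \ref{Th:mn} determines the longest gaps for all cardinals, with no additional axiom. Theorem \ref{Th:GCH} falls short of a complete description of $QW(G)$ in two respects: it assumes GCH, and it leaves the exceptional sets undecided. For an exceptional set, \eqref{e:cof} fails at an isolated gap $\{\rho^+\}$, and the counting in Lemma \ref{Le:sat} breaks down. The simplest undecided instance is the following.

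\begin{question}
Assume GCH. Is $[\omega,\aleph_{\omega_2}]\setminus\{\omega_2\}$ equal to $QW(G)$ for some precompact abelian group $G$?
\end{question}

For densities, we have a complete description only up to $\cc$. Beyond $\cc$, Proposition \ref{Prop:max} and Theorem \ref{Th:mn} give necessary conditions.

\begin{problem}
Characterize the sets $QD(G)$ that are not contained in $[\omega,\cc]$, at least under GCH.
\end{problem}

\end{document}
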